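\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title[Solvability criteria for the asymptotic Dirichlet problem]{Necessary and sufficient conditions in the asymptotic Dirichlet problem for the prescribed mean curvature equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the functions $f(x,t)$, bounded in $x$ and nonincreasing in $t$, for which the equation
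\[
-\dv\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}=f(x,u)
\]
can be solved with arbitrary continuous data at infinity on a Cartan--Hadamard manifold of pinched negative curvature. If $f$ does not change sign, this is possible exactly when an isoperimetric condition holds and the Green potential of each $|f(\cdot,t)|$ vanishes at infinity. These two conditions are sufficient for $f$ of any sign. In general, the problem is solvable for all continuous data as soon as it is solvable for constant data. In the hyperbolic space we obtain the optimal form of a theorem of Bonorino, Casteras, Klaser, Ripoll and Telichevesky. Examples show that neither the monotonicity nor the boundedness of $f$ can be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a Cartan--Hadamard manifold of dimension $n\ge2$ whose sectional curvatures satisfy $-b^2\le K_M\le-a^2<0$, and let $\overline M=M\cup\partial_\infty M$ be its compactification in the cone topology. Every continuous function on $\partial_\infty M$ is the boundary value of a harmonic function (\cite{An}, \cite{Su}) and of an entire solution of the minimal surface equation (\cite{NR}, \cite{GR}, \cite{RT}). We are concerned with the inhomogeneous problem
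\begin{equation}\label{P}
\begin{cases}
Q(u):=-\dv\dfrac{\nabla u}{\sqrt{1+|\nabla u|^2}}=f(x,u)&\text{in }M,\\
u=\varphi&\text{on }\partial_\infty M,
\end{cases}
\end{equation}
for $u\in C^2(M)\cap C^0(\overline M)$. Our standing hypothesis is
\begin{enumerate}
\item[(H)] $f\in C^1(M\times\R)$, $f_t\le0$, and $f(\cdot,t)$ is bounded for each $t\in\R$.
\end{enumerate}
Throughout, $r$ is the distance to a fixed point $o\in M$.

The closest earlier result is due to Bonorino, Casteras, Klaser, Ripoll and Telichevesky \cite[Theorem 1.2]{BCKRT}. They solve \eqref{P} in $M=\Hn$ for every continuous $\varphi$ when $f_t\le0$ and
\begin{equation}\label{old}
|f(x,t)|\le\phi(r(x)),\qquad\int_0^\infty\sqrt{\phi}\,dr<\infty,\qquad\phi(r)\le(n-1)\coth r
\end{equation}
for a continuous decreasing function $\phi$. (They also allow the last inequality to be replaced by uniform decay of $f$ as $t\to\pm\infty$, but together with $f_t\le0$ this forces $f=0$.) Their barriers are Scherk type graphs, whose construction depends on the symmetries of $\Hn$. Under more general curvature bounds than ours, and again under pointwise radial bounds for the right-hand side, the case $f=f(x)$ is treated in \cite{CHHL} and a related equation in \cite{CHH}. The decay required in \cite{CHH} for $K_M\le-a^2$ is $o(r^{-1-\eps})$. In the opposite direction, Pigola, Rigoli and Setti \cite{PRS} show that if $f=f(x)$ has constant sign and there is a bounded entire solution, then $\liminf_{r\to\infty}|f|\,r\log r=0$.

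Our aim is to find conditions on $f$ which are both necessary and sufficient. Write $|E|$ and $P(E)$ for the volume and the perimeter of a set, $g_\pm$ for the positive and negative parts of a function, $G(x,y)$ for the minimal positive Green function of $-\Delta$, and $Gg(x)=\int_MG(x,y)g(y)\,dy$. Consider the following conditions.
\begin{enumerate}
\item[(A)] For each bounded set $E$ of finite perimeter with $|E|>0$ there is $t\in\R$ such that $\bigl|\int_Ef(x,t)\,dx\bigr|<P(E)$.
\item[(B)] For each $t\in\R$, the potential $G|f(\cdot,t)|$ vanishes at infinity, that is, it tends to $0$ as $r\to\infty$.
\end{enumerate}
For $f=f(x)$, condition (A) is the one known from bounded Euclidean domains through the work of Giaquinta \cite{Gia} and Giusti \cite{Giu}. No uniformity in $E$ or in $t$ is required.

\begin{thm}\label{thm-green}
Let $f$ satisfy {\rm(H)}. If {\rm(A)} and {\rm(B)} hold, then \eqref{P} has a unique solution for every $\varphi\in C^0(\partial_\infty M)$.

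Conversely, suppose that \eqref{P} is solvable for every constant $\varphi$. Then {\rm(A)} holds and, for each $t$, if one of the potentials $Gf_+(\cdot,t)$, $Gf_-(\cdot,t)$ vanishes at infinity, then so does the other.

In particular, if each $f(\cdot,t)$ is nonnegative or nonpositive outside a compact set, then \eqref{P} is solvable for every continuous $\varphi$ if and only if {\rm(A)} and {\rm(B)} hold.
\end{thm}

When $f$ oscillates, cancellations occur and (B) is no longer necessary. The next result, proved in Section \ref{sec-adp}, assumes neither a sign nor any decay. It shows that the boundary data are never an obstruction.

\begin{thm}\label{thm-general}
Let $f$ satisfy {\rm(H)}. The following are equivalent:
\begin{enumerate}
\item[(i)] problem \eqref{P} has a unique solution for every $\varphi\in C^0(\partial_\infty M)$;
\item[(ii)] problem \eqref{P} is solvable for every constant $\varphi$;
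\item[(iii)] condition {\rm(A)} holds, together with
\begin{enumerate}
\item[(C)] for each $t\in\R$ there are $\underline v,\overline v\in C^2(M)\cap C^0(\overline M)$, with $Q(\underline v)$ and $Q(\overline v)$ bounded, such that $Q(\underline v)\le f(\cdot,t)\le Q(\overline v)$ outside a compact set.
\end{enumerate}
\end{enumerate}
If $f$ does not depend on $t$, they are also equivalent to the solvability of \eqref{P} for a single $\varphi\in C^0(\partial_\infty M)$.
\end{thm}

Condition (C) is less explicit than (B), but in Section \ref{sec-green} we show that it can be verified through the Poisson equation.

\begin{thm}\label{thm-cubic}
Let $f$ satisfy {\rm(H)} and {\rm(A)}. Suppose that for each $t$ there is $w\in C^2(M)$ such that $-\Delta w=f(\cdot,t)$ and both $w$ and $G(|\nabla w|^3)$ vanish at infinity. Then \eqref{P} has a unique solution for every $\varphi\in C^0(\partial_\infty M)$.
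\end{thm}

The exponent $3$ cannot be replaced by any larger one, and for oscillating $f$ the solvability of \eqref{P} neither implies nor follows from that of the Poisson problem (Example \ref{ex-cubic}).

To compare with \eqref{old}, associate to a continuous $\phi:[0,\infty)\to\R$ the function
\[
y_\phi(r)=\frac1{\sinh^{n-1}(ar)}\int_0^r\phi(s)\sinh^{n-1}(as)\,ds,
\]
where $a=1$ if $M=\Hn$.

\begin{cor}\label{cor}
Let $f$ satisfy {\rm(H)}.
\begin{enumerate}
\item[(a)] Suppose that each $f(\cdot,t)$ either belongs to some $L^p(M)$, $1\le p<\infty$, or satisfies $|f(\cdot,t)|\le\phi(r)$ for a continuous $\phi$ with $\int_0^\infty\phi\,dr<\infty$. Then \eqref{P} is solvable for every continuous $\varphi$ if and only if {\rm(A)} holds. The latter is the case if $y_\phi<1$ for one of these majorants, or if $f(\cdot,t)\to0$ pointwise as $t\to+\infty$.
\item[(b)] Let $M=\Hn$ and $f=\phi(r)$, of any sign. Then \eqref{P} is solvable for one, or equivalently for every, continuous $\varphi$ if and only if $|y_\phi|<1$ and the improper integral $\int_0^\infty y_\phi(1-y_\phi^2)^{-1/2}\,dr$ converges. For $\phi\ge0$ this means that $y_\phi<1$ and $\int_0^\infty\phi\,dr<\infty$.
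\end{enumerate}
\end{cor}

The conditions \eqref{old} imply $\int_0^\infty\phi\,dr<\infty$ and $y_\phi<1$. Thus (a) contains \cite[Theorem 1.2]{BCKRT}, and (b) shows that both new conditions are optimal. The $L^p$ case includes functions which do not tend to zero at infinity. In Section \ref{sec-ex} we also prove that Theorem \ref{thm-green} fails if either the monotonicity or the boundedness is removed from (H).

We construct no Scherk type barriers. The boundary values are obtained from integral estimates, following the method of Cheng \cite{Ch} and V\"ah\"akangas \cite{Va}, which was adapted to minimal graphs in \cite{CHR}. The link with the Laplacian comes from test functions which are products of a Green potential and an exponential of the solution. Such test functions are familiar from the regularity theory of equations with quadratic growth (see for instance \cite{HW}).

\section{A priori estimates and existence in geodesic balls}\label{sec-balls}

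We write $d$ for the distance in $M$ and $B_R=B_R(o)$. The letters $c,C$ denote positive constants which may change from line to line. Balls of a fixed radius shrink to a point $\xi\in\partial_\infty M$ when their centers tend to $\xi$. Replacing $u$ and $f(x,t)$ by $-u$ and $-f(x,-t)$ preserves all our hypotheses, so we usually prove upper bounds only.

The inequality $\Delta r\ge(n-1)a$ and the Sobolev inequality of Cartan--Hadamard manifolds \cite{HS} give
\begin{equation}\label{sob}
\|w\|_{1}+\|w\|_{n/(n-1)}\le C\|\nabla w\|_1,\qquad|E|+|E|^{(n-1)/n}\le CP(E)
\end{equation}
for compactly supported Lipschitz functions $w$ and sets $E$ of finite volume. Put $m(s)=\min\{s,s^2\}$ for $s\ge0$. If $0\le w\le L$, then $ws\le\delta w^2+(L+\delta^{-1})m(s)$ for all $\delta>0$. Applying \eqref{sob} to $w^p$ we therefore get
\begin{equation}\label{poinc}
\int w^p\le C_{p,L}\int w^{p-2}m(|\nabla w|),\qquad p\ge2.
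\end{equation}

Let $T(q)=q/\sqrt{1+|q|^2}$, so that $Q(u)=-\dv T(\nabla u)$. Then
\begin{equation}\label{T}
\langle T(q),q\rangle\ge|q|-1,\qquad|T(q)-q|\le\min\{|q|,|q|^3,\langle T(q),q\rangle\}.
\end{equation}
Set $2c_L=(1+(L+1)^2)^{-3/2}$. Integrating $DT(q)\ge(1+|q|^2)^{-3/2}I$ along a segment gives $\langle T(q+z)-T(q),z\rangle\ge2c_Lm(|z|)$ for $|q|\le L$. Treating $|z|\le1$ and $|z|\ge1$ separately, we deduce
\begin{equation}\label{coer}
\langle T(q+z)-T(q)+Y,z\rangle\ge c_L\,m(|z|)-c_L^{-1}|Y|^2\quad\text{if }|q|\le L,\ |Y|\le c_L.
\end{equation}

We shall use the following comparison principle. If $Q(u_1)\le h(x,u_1)$ and $Q(u_2)\ge h(x,u_2)$ in a domain, $h$ is nonincreasing in $t$, and $\limsup(u_1-u_2)\le0$ on the finite and the asymptotic boundary, then $u_1\le u_2$. It follows by testing with $(u_1-u_2-\eps)_+$, and it gives all our uniqueness statements.

Since (H) gives no uniform control of $\nabla_xf$, the usual interior gradient estimate is not uniform near infinity. The next lemma is a substitute. It is a statement of De Giorgi--Allard type \cite{Al}, and we give a direct proof by doubling the variables, in the spirit of \cite{IL} and \cite{AC}.

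\begin{lem}\label{lem-grad}
If $v\in C^2(M)\cap C^0(\overline M)$ and $|Q(v)|\le\Lambda$, then $|\nabla v|$ is bounded.
\end{lem}

\begin{proof}
Let $\lambda=\Lambda+1$ and let $\eps>0$ be small. Both $\eps$ and the constants in $O(\cdot)$ depend only on $n,b,\Lambda$. For $p$ outside a compact set we have $\osc_{B_2(p)}v\le\eps$, and we prove that then $2\lambda\eps|\nabla v(p)|\le1$.

On $D=\{(x,y):d(y,p)\le1,\ d(x,y)\le1\}$ define, for $\tau\in[-\eps,\eps]$,
\[
\alpha(y)=\tau-3\eps\,d(y,p)^2,\qquad z=v(x)-v(y),\qquad\theta=(z+\alpha)_+^2-\alpha_+^2,
\]
and let $S(\tau)$ be the supremum of $\lambda\theta/d(x,y)$ over the points of $D$ with $x\ne y$. Note that $|\nabla\alpha|\le6\eps$ and $\nabla^2\alpha=O(\eps)$. We have $S(-\eps)=0$, and $S$ is Lipschitz because $|\partial_\tau\theta|\le2|z|$. We show that $S$ never takes the value $1$. Then $S(\eps)<1$, and the assertion follows by taking $y=p$ and letting $x\to p$. Suppose that $S(\tau)=1$.

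\smallskip
\noindent\textsl{Case 1: the supremum is not attained.} A maximizing sequence then accumulates at some $(y,y)$. Since $\theta\le2(z+\alpha)_+|z|$, we get $2\lambda\alpha(y)\ell\ge1$, where $\ell=|\nabla v(y)|$. Hence $\alpha(y)>0$, $d(y,p)<1$ and $\ell\ge1/(2\lambda\eps)>6\eps$. Let $\gamma$ be the geodesic with $\gamma'(0)=\nabla v(y)/\ell$. At the pair $(\gamma(s),\gamma(-s))$ we have $z=2s\ell+o(s^2)$, so for small $s>0$
\[
\frac{\lambda\theta}{d}=\lambda\bigl(2\alpha(\gamma(-s))+z\bigr)\frac z{2s}\ge2\lambda\alpha(y)\ell+2\lambda\ell(\ell-6\eps)s+o(s)>1,
\]
a contradiction.

\smallskip
\noindent\textsl{Case 2: the supremum is attained at $(x_0,y_0)$.} Denote values at this point by a subscript $0$. Since $\theta_0>0$, the number $\sigma=z_0+\alpha_0$ lies in $(0,2\eps]$. Thus $d(y_0,p)<1$ and $d_0=\lambda\theta_0\le4\lambda\eps^2<1$, so the point is interior to $D$. Moreover $\omega=\sigma-(\alpha_0)_+$ is positive and $\omega^2\le\theta_0$. Let $\Sigma\subset M\times\R$ be the graph of $v$. As $\alpha_+^2\le(\alpha+(\alpha_0)_-)^2$, with equality at $y_0$, the restriction to $\Sigma\times\Sigma$ of
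\[
Z\bigl((x,s),(y,t)\bigr)=d(x,y)-\lambda\bigl(s-t+\alpha(y)\bigr)^2+\lambda\bigl(\alpha(y)+(\alpha_0)_-\bigr)^2
\]
has a local minimum at the point over $(x_0,y_0)$.

Identify $T_{x_0}M$ and $T_{y_0}M$ by parallel transport, and let $e$ be the unit tangent of the geodesic from $y_0$ to $x_0$. The two partial gradients of $Z$ are $N$ and $-N'$, where
\[
N=(e,-2\lambda\sigma),\qquad N'=(e+2\lambda\omega\nabla\alpha,-2\lambda\sigma).
\]
They are normal to $\Sigma$ and have length $1+O(\eps)$. The number $\mu=|N-N'|$ satisfies $\mu^2\le144\lambda\eps^2d_0$. Complete $e$ to an orthonormal basis by $e_1,\dots,e_{n-1}$. Then $E_i=(e_i,0)$, $i<n$, and $E_n=(2\lambda\sigma e,1)/|N|$ form an orthonormal basis of $N^\perp$. Choose an orthonormal basis of $N'^\perp$ with
\[
E_i'=E_i+O(\mu)\quad(i<n),\qquad E_n'=-E_n+O(\mu),
\]
and put $V_i=(E_i,E_i')$. The mean curvature vector of $\Sigma$ has length at most $\Lambda$, so the second order condition gives
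\begin{equation}\label{second}
0\le\sum_i\nabla^2Z(V_i,V_i)+\Lambda(|N|+|N'|).
\end{equation}
For every $i\le n$, the horizontal components of $E_i$ and $E_i'$ orthogonal to $e$ differ by $O(\mu)$. Evaluating the index form on the field which interpolates linearly between them, we obtain
\[
\nabla^2d(V_i,V_i)\le C\mu^2/d_0+b^2d_0=O(\eps^2).
\]
The Hessian of the other two terms of $Z$ is
\[
-2\lambda(ds-dt+d\alpha)^2+2\lambda\,d\alpha^2-2\lambda\omega\nabla^2\alpha .
\]
It is at most $O(\eps)$ on $V_i$ for $i<n$, and it equals $-8\lambda+O(\eps)$ on $V_n$. Hence \eqref{second} gives $0\le-8\lambda+2\Lambda+O(\eps)$, which is false for small $\eps$.
\end{proof}

The classical density estimate for subgraphs converts integral bounds into pointwise ones.

\begin{lem}\label{lem-dens}
Let $u\in C^2(M)$ satisfy $Q(u)\le\Lambda$, where $\Lambda>0$. If $\ell\in\R$ and $\int_{B_1(x_j)}(u-\ell)_+\to0$, then $\limsup u(x_j)\le\ell$.
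\end{lem}

\begin{proof}
Let $U_s$ be the part of the subgraph of $u$ lying in the ball of $M\times\R$ with center $(x,u(x))$ and radius $s\le1$. Its volume satisfies $0<\mu(s)\le Cs^{n+1}$. The unit field $(-\nabla u,1)/\sqrt{1+|\nabla u|^2}$ has divergence $Q(u)$. By the divergence theorem, the area of the graph inside the ball is at most $\Lambda\mu+\mu'$ for almost every $s$. The isoperimetric inequality of the Cartan--Hadamard manifold $M\times\R$ then gives $c\mu^{n/(n+1)}\le\Lambda\mu+2\mu'$. For $s\le s_0(n,b,\Lambda)$ the term $\Lambda\mu$ can be absorbed, and integration yields
\[
cs^{n+1}\le\mu(s)\le\int_{B_s(x)}\bigl(u-u(x)+s\bigr)_+.
\]
So, for each $s\in(0,s_0]$, the inequality $u(x_j)\ge\ell+s$ holds for only finitely many $j$.
\end{proof}

We also need the standard gradient estimates (\cite[Proposition 2.2]{BCKRT}; see \cite{Ko} for the Euclidean case). Let $\Omega\subset M$ be a smooth bounded domain and let $u\in C^3(\Omega)$ solve $Q(u)=h(x,u)$, where $|u|\le L$, $h\in C^1$, $h_t\le0$ and $|h|+|\nabla_xh|\le L$ on $\overline\Omega\times[-\sup|u|,\sup|u|]$. Then on each compact set $K\subset\Omega$ the gradient of $u$ is bounded in terms of $K,\Omega,L$. If $u\in C^1(\overline\Omega)$, it is bounded on $\Omega$ in terms of $\Omega$, $L$ and $\max_{\partial\Omega}|\nabla u|$.

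For each integer $k\ge1$ fix a smooth function $\chi_k:M\to[0,1]$ which is a nonincreasing function of $r$, has compact support in $B_k$, and is such that
\[
S_k=\{x\in B_k:\chi_k(x)\ne1\}\quad\text{satisfies}\quad|S_k|\le1/k.
\]

\begin{prop}\label{prop-ball}
Let $h\in C^1(M\times\R)$ with $h_t\le0$. Suppose that for some $N>0$ and $\eps\in(0,1)$
\begin{equation}\label{unif}
\pm\int_Eh(x,\pm N)\,dx\le(1-\eps)P(E)
\end{equation}
for all bounded sets $E$ of finite perimeter. Let $\psi_k\in C^\infty(\partial B_k)$ with $|\psi_k|\le N$. Then there is $u_k\in C^2(\overline B_k)$ with
\begin{equation}\label{Pk}
Q(u_k)=\chi_kh(x,u_k)\ \text{ in }B_k,\qquad u_k=\psi_k\ \text{ on }\partial B_k.
\end{equation}
With $C$ independent of $k$, it satisfies
\begin{equation}\label{height}
\max(\pm u_k)\le\ell+C\,|\{\pm u_k>\ell\}|^{1/n}\quad\text{for all }\ell\ge N.
\end{equation}
If the $u_k$ are uniformly bounded, a subsequence converges in $C^2_{\rm loc}(M)$ to a solution of $Q(u)=h(x,u)$.
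\end{prop}

\begin{proof}
The divergence theorem for $\nabla r$ on $E\setminus B_R$ shows that $P(E\cap B_R)\le P(E)$. Since $\chi_k=\int_0^1\one_{\{\chi_k>s\}}\,ds$ and these level sets are balls, $H=\chi_kh$ also satisfies \eqref{unif}. We estimate the solutions $u\in C^2(\overline B_k)$ of
\[
Q(u)=\tau H(x,u)\ \text{ in }B_k,\qquad u=\tau\psi_k\ \text{ on }\partial B_k,\qquad0\le\tau\le1.
\]

For $\ell\ge N$, test the equation with $w=(u-\ell)_+$. By \eqref{T}, \eqref{unif} and the coarea formula,
\[
\int|\nabla w|-|\{u>\ell\}|\le\tau\int H(x,N)\,w\le(1-\eps)\int|\nabla w|.
\]
By \eqref{sob} and H\"older's inequality, $I(\ell)=\int(u-\ell)_+$ therefore satisfies $I(\ell)\le C|\{u>\ell\}|^{1+1/n}$. Since $-I'(\ell)=|\{u>\ell\}|$, we get $(I^{1/(n+1)})'\le-c$ almost everywhere as long as $I>0$. This proves \eqref{height} for $u$. In particular $|u|\le N+C|B_k|^{1/n}$.

Next, extend $\psi_k$ constantly along the rays from $o$, and let $\bar u=\tau\psi_k+\zeta(k-r)$ near $\partial B_k$. If $\zeta'\ge1$ and $\zeta''\le0$, the convexity of $r$ gives
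\[
(1+|\nabla\bar u|^2)\Delta\bar u-\nabla^2\bar u(\nabla\bar u,\nabla\bar u)\le\zeta''+C_1\zeta'^2,
\]
where $C_1>0$ depends only on $k$ and $\psi_k$. Take $\zeta(s)=C_1^{-1}\log(1+\kappa s)$ for $0\le s\le\kappa^{-1/2}$. For $\kappa$ large we have $H=0$, $\zeta'\ge1$ and $Q(\bar u)\ge0$ in the corresponding collar, and $\bar u\ge u$ on its boundary. This barrier and the analogous lower one bound $|\nabla u|$ on $\partial B_k$.

If $H$ is smooth, the gradient estimate quoted above now bounds $u$ in $C^1(\overline B_k)$, and the Leray--Schauder theorem \cite[Theorem 13.8]{GT} gives a solution for $\tau=1$. In general, mollify $H$ in normal coordinates and in $t$. The approximations converge in $C^1_{\rm loc}$, are nonincreasing in $t$, vanish in a fixed collar and, by \eqref{sob}, eventually satisfy \eqref{unif} with $\eps/2$. All the estimates are thus uniform. The H\"older estimate for the gradient and the Schauder estimates \cite[Chapters 13 and 6]{GT} allow us to pass to the limit in $C^2(\overline B_k)$. The limit inherits the interior gradient estimate. Together with the interior versions of the same estimates, this gives the last assertion.
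\end{proof}

\section{The asymptotic Dirichlet problem}\label{sec-adp}

In bounded domains, the strict isoperimetric condition improves to a uniform one by compactness \cite{Giu}. In $M$ the almost extremal sets could escape to infinity or converge to an unbounded set. We begin the proof of Theorem \ref{thm-general} by excluding both possibilities.

\begin{lem}\label{lem-unif}
If $f$ satisfies {\rm(H)}, {\rm(A)} and {\rm(C)}, then $h=f$ satisfies \eqref{unif} for some $\eps\in(0,1)$ and all large $N$.
\end{lem}

\begin{proof}
By symmetry and monotonicity it is enough to obtain the inequality with the upper sign for one $N$. Let $\overline v$ be given by (C) for $t=0$ and put $X=-T(\nabla\overline v)$. By Lemma \ref{lem-grad}, $|X|\le\kappa<1$. Moreover $\dv X$ is bounded, and there are a compact set $K$ and a constant $\Lambda$ such that
\[
f(\cdot,t)\le\dv X+\Lambda\one_K\quad\text{for all }t\ge0.
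\]
For a set $F$ of finite volume and perimeter, with exterior normal $\nu$, define
\begin{equation}\label{J}
J_t(F)=P(F)-\int_Ff(\cdot,t)=\int_{\partial^*F}\bigl(1-\langle X,\nu\rangle\bigr)+\int_F\bigl(\dv X-f(\cdot,t)\bigr).
\end{equation}
This is nondecreasing in $t$. For $t\ge0$ it is lower semicontinuous under $L^1_{\rm loc}$ convergence. Indeed, Fatou's lemma applies to the last integral, and the boundary integral is the supremum of $\int\eta\,|D\one_F|-\int_F\dv(\eta X)$ over $\eta\in C_c^1(M;[0,1])$.

If the assertion fails, there are bounded sets $E_j$ with $J_j(E_j)<P(E_j)/j$. They have positive volume, and \eqref{J} gives
\[
(1-\kappa-1/j)P(E_j)\le\Lambda|E_j\cap K|.
\]
By \eqref{sob}, the perimeters and volumes of the $E_j$ are bounded, and $|E_j\cap K|\ge c$ for large $j$. A subsequence therefore converges in $L^1_{\rm loc}$ to a set $E$ with $0<|E|<\infty$, $P(E)<\infty$ and
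\[
J_t(E)\le\liminf_jJ_j(E_j)\le0\quad\text{for all }t\ge0.
\]

By (A), a bounded set $F$ of positive volume has $J_t(F)>0$ for large $t$. Hence $\mu(s)=|E\setminus B_s|$ is positive for all $s$. For almost every $s$,
\[
J_t(E\cap B_s)+J_t(E\setminus B_s)=J_t(E)-2\mu'(s),
\]
and the first term is nonnegative for large $t$. It follows that
\[
c\,\mu(s)^{(n-1)/n}\le P(E\setminus B_s)\le\sup|f(\cdot,0)|\,\mu(s)-2\mu'(s).
\]
Since $\mu(s)\to0$, this gives $(\mu^{1/n})'\le-c$ for almost all large $s$, which contradicts $\mu>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-general}]
First observe that the existence of any entire solution $u$ implies (A). Indeed, if $E$ is bounded and $|E|>0$, then
\[
\Bigl|\int_Ef(x,u)\Bigr|=\Bigl|\int_{\partial^*E}\langle T(\nabla u),\nu\rangle\Bigr|<P(E),
\]
and $\int_Ef(x,u)=\int_Ef(x,t)$ for some $t$ between $\inf_Eu$ and $\sup_Eu$.

Clearly (i) implies (ii). If (ii) holds, then (C) is satisfied by the solutions $\overline v$ and $\underline v$ with boundary values $t-1$ and $t+1$, respectively. If $f$ does not depend on $t$, any solution of \eqref{P} serves as both $\overline v$ and $\underline v$. It remains to show that (iii) implies (i).

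Identify $\partial_\infty M$ and the spheres $\partial B_k$ with the unit sphere of $T_oM$, and choose smooth functions $\psi_k$ converging uniformly to $\varphi$. Fix $N\ge\sup_k\max|\psi_k|$ as in Lemma \ref{lem-unif}, and let $u_k$ solve \eqref{Pk} with $h=f$. All constants below are independent of $k$.

\smallskip
\noindent\textsl{Claim 1: there is $L$ such that $|u_k|\le L$ for all $k$.}

Let $v=\overline v$ be given by (C) for $t=0$. Its gradient is bounded by Lemma \ref{lem-grad}. The function
\[
w=\min\bigl\{(u_k-v-N-\sup|v|)_+,1\bigr\}
\]
vanishes on $\partial B_k$. Where $w>0$ we have $u_k>0$, and hence
\[
Q(u_k)-Q(v)\le\chi_kf(\cdot,0)-Q(v)\le C\one_{K\cup S_k}
\]
for a fixed compact set $K$. Testing with $w$ and using \eqref{coer} with $Y=0$, we get $\int m(|\nabla w|)\le C$. By \eqref{poinc}, $\int w^2\le C$. Thus $|\{u_k>\ell\}|\le C$ for $\ell=N+2\sup|v|+1$, and \eqref{height} bounds $u_k$ from above. The lower bound is symmetric, and the claim is proved.

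\smallskip
A subsequence of $(u_k)$ therefore converges to an entire solution $u$ with $|u|\le L$. By (H), $Q(u)$ is bounded.

\smallskip
\noindent\textsl{Claim 2: $\limsup_{x\to\xi}u(x)\le\varphi(\xi)$ for every $\xi\in\partial_\infty M$.}

Now let $v=\overline v$ be given by (C) for $t=-L$. Then $Q(u_k)-Q(v)\le C\one_{K\cup S_k}$ in all of $B_k$, for another compact set $K$. Put $L'=1+\sup|\nabla v|$.

Given $\delta>0$, choose a smooth function $\vartheta$ on the sphere such that $\varphi<v+\vartheta<\varphi+\delta$ on $\partial_\infty M$, and extend it constantly along the rays from $o$. By Rauch's theorem, $|\nabla\vartheta|\le C/\sinh(ar)$. Multiply $\vartheta$ by a cutoff function which vanishes in $B_R$, equals $1$ outside $B_{2R}$ and has gradient at most $2/R$. For $R$ large the product $\theta$ satisfies $|\nabla\theta|\le c_{L'}<1$ everywhere. Since $\partial B_s$ has area at most $Ce^{(n-1)bs}$, we also have $|\nabla\theta|\in L^p(M)$ for $p=3+(n-1)b/a$.

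The functions $w=(u_k-v-\theta)_+$ are uniformly bounded, and they vanish on $\partial B_k$ for large $k$. Testing with $w^{p-1}$ gives
\[
\int w^{p-2}\langle T(\nabla u_k)-T(\nabla v),\nabla w\rangle\le C.
\]
Apply \eqref{coer} with $q=\nabla(v+\theta)$, $z=\nabla w$ and $Y=T(q)-T(\nabla v)$, noting that $|Y|\le|\nabla\theta|$. Together with \eqref{poinc}, this yields
\[
\int w^p\le C\int w^{p-2}m(|\nabla w|)\le C+C\int w^{p-2}|\nabla\theta|^2.
\]
By Young's inequality, $\int w^p\le C+C\int|\nabla\theta|^p$. Letting $k\to\infty$ we find that $(u-v-\theta)_+\in L^p(M)$. Since $v+\theta<\varphi(\xi)+\delta$ near $\xi$, it follows that
\[
\int_{B_1(x)}\bigl(u-\varphi(\xi)-\delta\bigr)_+\to0\quad\text{as }x\to\xi.
\]
As $\delta$ is arbitrary, Lemma \ref{lem-dens} proves the claim.

\smallskip
By symmetry $\liminf_{x\to\xi}u(x)\ge\varphi(\xi)$, so $u$ solves \eqref{P}.
\end{proof}

\section{Green potentials and barriers at infinity}\label{sec-green}

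We now relate condition (C) to the Laplacian, and we first recall some linear facts. By the minimality of $G$,
\begin{equation}\label{minimal}
V\ge0\ \text{ and }\ -\Delta V\ge g\ge0\quad\Longrightarrow\quad Gg\le V.
\end{equation}
By Laplacian comparison, $G(x,y)$ lies between the Green functions of the spaces of constant curvature $-b^2$ and $-a^2$, evaluated at the distance $d(x,y)$. In particular, the potential of a bounded function with compact support vanishes at infinity.

The Cheng--Yau estimate \cite{CY} states that $|\nabla h(x)|\le Ch(x)/s$ if $h$ is positive and harmonic in $B_s(x)$ and $s\le1$. It gives $|\nabla_xG|\le C(1+1/d)G$. By volume comparison, the quantity
\[
\omega(s)=\sup_x\int_{B_s(x)}\bigl(G(x,y)+|\nabla_xG(x,y)|\bigr)\,dy
\]
is therefore finite and tends to $0$ with $s$.

Finally, \eqref{sob} implies that the bottom of the spectrum of $-\Delta$ is positive. The heat semigroup thus decays exponentially on $L^2$ and, by interpolation, on $L^p$ for $1<p<\infty$. So $G$ is bounded on these spaces.

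For $x\in M$ choose a smooth function $\beta_x$ with $\one_{B_1(x)}\le\beta_x\le\one_{B_2(x)}$, and put $\gamma_x=G\beta_x$. Then $-\Delta\gamma_x=\beta_x$, and $\gamma_x\in L^p(M)$ for $1<p<\infty$.

\begin{lem}\label{lem-lin}
\begin{enumerate}
\item[(a)] There is $C_0$, independent of $x$, such that $\gamma_x\le C_0$ and $|\nabla\gamma_x|\le C_0\gamma_x$ in $M$.
\item[(b)] For a bounded function $g\ge0$, the potential $Gg$ vanishes at infinity if and only if $\int\gamma_xg\to0$ as $r(x)\to\infty$.
\item[(c)] If $w\in C^2(M)$ vanishes at infinity and $\Delta w$ is bounded, then $|\nabla w|$ vanishes at infinity.
\end{enumerate}
\end{lem}

\begin{proof}
(a) In $B_3(x)$ we have $\gamma_x\ge c$ and $\gamma_x+|\nabla\gamma_x|\le\omega(5)$. Outside $B_3(x)$, use the upper bound for $G$ and the Cheng--Yau estimate.

(b) One implication follows from $\int\gamma_xg=\int\beta_xGg$. For the other, let $0<s\le1$. If $d(x,y)\ge s$, the Cheng--Yau estimate gives $G(\cdot,y)\ge cG(x,y)$ in $B_{s/2}(x)$, so $\gamma_x(y)\ge cs^nG(x,y)$. Therefore $Gg(x)\le\omega(s)\sup g+Cs^{-n}\int\gamma_xg$. Let $r(x)\to\infty$ and then $s\to0$.

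(c) In $B_s(x)$, the function $w$ is the sum of a harmonic function and of $-G(\one_{B_s(x)}\Delta w)$, whose gradient there is at most $C\omega(2s)$. Hence $|\nabla w(x)|\le C\omega(2s)+Cs^{-1}\osc_{B_s(x)}w$, and we conclude as in (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cubic}]
By Theorem \ref{thm-general} it is enough to verify (C). Fix $t_0\in\R$ and the corresponding function $w$, and let $c_1$ be the constant in \eqref{coer} for $L=1$. By Lemma \ref{lem-lin}(c), after multiplying $w$ by a cutoff function which vanishes in a large ball, we may assume that $|w|\le1$ and $|\nabla w|\le c_1$ in $M$. The function $g=-\Delta w$ is then bounded and of class $C^1$, and it equals $f(\cdot,t_0)$ outside a compact set. The potential $G(|\nabla w|^3)$ still vanishes at infinity.

Let $\eta$ be a smooth, odd, nondecreasing function with $\eta=0$ on $[-1,1]$ and $\eta(2)\ge\sup|g|$. Then $h(x,t)=g(x)-\eta(t)$ satisfies \eqref{unif} with $N=2$. Let $u_k$ solve \eqref{Pk} with $\psi_k=0$. By comparison $|u_k|\le2$, so a subsequence converges to a bounded entire solution of $Q(u)=g-\eta(u)$. We show that $u$ vanishes at infinity. Then $Q(u)=f(\cdot,t_0)$ outside a compact set, and (C) holds with $\underline v=\overline v=u$.

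Let $0<\delta<1$ and put
\[
\zeta=(u_k-w-\delta)_+,\qquad Z=T(\nabla u_k)-\nabla w.
\]
Then $0\le\zeta\le3$, and $\zeta=0$ on $\partial B_k$ for large $k$. On the set $\{\zeta>0\}$ we have $u_k>-1$, so $\eta(u_k)\ge0$, and the following inequalities hold:
\begin{align*}
-\dv Z&=Q(u_k)-g\le C\one_{S_k},\\
\langle Z,\nabla\zeta\rangle&\ge c_1m(|\nabla\zeta|)-c_1^{-1}|\nabla w|^3,\\
|Z-\nabla\zeta|&=|T(\nabla u_k)-\nabla u_k|\le8\,m(|\nabla\zeta|)+8|\nabla w|^3.
\end{align*}
The second follows from \eqref{coer} with $q=\nabla w$ and $Y=T(q)-q$. The third follows from \eqref{T} and $|\nabla u_k|\le2\max\{|\nabla\zeta|,|\nabla w|\}$.

Let $\lambda=8C_0/c_1$, $\Psi(s)=e^{\lambda s}-1$ and $\Phi(s)=\int_0^s\Psi\ge\lambda s^2/2$. We test the first inequality with $\gamma_x\Psi(\zeta)$. Since $\int\Psi(\zeta)\langle\nabla\zeta,\nabla\gamma_x\rangle=\int\beta_x\Phi(\zeta)$, we obtain
\begin{align*}
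\frac Ck&\ge\int\beta_x\Phi(\zeta)+\int\gamma_x\Psi'(\zeta)\langle Z,\nabla\zeta\rangle+\int\Psi(\zeta)\langle Z-\nabla\zeta,\nabla\gamma_x\rangle\\
&\ge\int\beta_x\Phi(\zeta)+\int\gamma_x\bigl(c_1\Psi'(\zeta)-8C_0\Psi(\zeta)\bigr)m(|\nabla\zeta|)-C\int\gamma_x|\nabla w|^3,
\end{align*}
with $C$ independent of $x$, $k$ and $\delta$. The middle term is nonnegative by the choice of $\lambda$. Letting $k\to\infty$ and then $\delta\to0$, we get
\[
\int_{B_1(x)}(u-w)_+^2\le C\int\gamma_x|\nabla w|^3.
\]
The right-hand side tends to $0$ as $r(x)\to\infty$, and so does $w$. Lemma \ref{lem-dens} gives $\limsup u\le0$ at infinity. The lower bound is symmetric.
\end{proof}

A similar test function gives an estimate in the reverse direction.

\begin{prop}\label{prop-nec}
Let $u\in C^2(M)$ vanish at infinity and let $g=Q(u)$ be bounded. If $Gg_-$ vanishes at infinity, then so does $Gg_+$.
\end{prop}

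\begin{proof}
By Lemma \ref{lem-grad}, $|\nabla u|$ is bounded. Fix $x\in M$. For $0<\delta<1$, the function $\sigma=\gamma_x^{1+\delta}$ is integrable, satisfies $|\nabla\sigma|\le\lambda\sigma$ with $\lambda=2C_0$, and
\[
-\Delta\sigma=(1+\delta)\gamma_x^\delta\beta_x-\mu_\delta,\qquad
0\le\mu_\delta:=\delta(1+\delta)\gamma_x^{\delta-1}|\nabla\gamma_x|^2\le2\delta C_0^2\sigma.
\]
All vector fields used below are therefore integrable together with their divergences, and we may integrate by parts on $M$. In particular $\int\mu_\delta=(1+\delta)\int\gamma_x^\delta\beta_x$ stays bounded as $\delta\to0$, while $\mu_\delta\to0$ uniformly.

Put $\Phi(s)=(1-e^{-\lambda s})/\lambda$. By \eqref{T},
\[
|\langle T(\nabla u)-\nabla u,\nabla\sigma\rangle|\le\lambda\sigma\langle T(\nabla u),\nabla u\rangle,
\]
and hence
\begin{align*}
\int g\sigma e^{-\lambda u}&=\int e^{-\lambda u}\langle T(\nabla u),\nabla\sigma-\lambda\sigma\nabla u\rangle\le\int e^{-\lambda u}\langle\nabla u,\nabla\sigma\rangle\\
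&=(1+\delta)\int\gamma_x^\delta\beta_x\Phi(u)-\int\mu_\delta\Phi(u).
\end{align*}
The last integral tends to $0$ with $\delta$, because $\Phi(u)$ vanishes at infinity. Let $L=\sup|u|$. Using $\sigma\le C_0^\delta\gamma_x$ and Fatou's lemma, we conclude that
\[
e^{-\lambda L}\int\gamma_xg_+\le e^{\lambda L}\int\gamma_xg_-+\int\beta_x\Phi(u).
\]
The right-hand side tends to $0$ as $r(x)\to\infty$, and Lemma \ref{lem-lin}(b) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-green}]
Assume (A) and (B). Fix $t$ and let $g=f(\cdot,t)$. The function $w=Gg$ is of class $C^2$, solves $-\Delta w=g$ and vanishes at infinity. Since $|w|\le G|g|$, the function
\[
V=(\sup|w|)\,G|g|-\tfrac12w^2
\]
is nonnegative. It vanishes at infinity and satisfies $-\Delta V\ge|\nabla w|^2$. By \eqref{minimal}, $G(|\nabla w|^2)$ vanishes at infinity. So does $G(|\nabla w|^3)$, because $|\nabla w|$ is bounded by Lemma \ref{lem-lin}(c). Thus Theorem \ref{thm-cubic} applies.

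Conversely, assume that \eqref{P} is solvable for constant data. Then (A) holds by Theorem \ref{thm-general}. Suppose that $Gf_-(\cdot,t)$ vanishes at infinity. Let $u$ be the solution with boundary value $t-1$, and put $g=f(x,u)$. Outside a compact set $g\ge f(\cdot,t)$, so that $g_-\le f_-(\cdot,t)$ and $f_+(\cdot,t)\le g_+$ there. Proposition \ref{prop-nec}, applied to $u-t+1$, shows that $Gf_+(\cdot,t)$ vanishes at infinity. The other implication is symmetric.
\end{proof}

\section{Radial conditions and nonexistence results}\label{sec-ex}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) We verify (B). Let $g=|f(\cdot,t)|$. If $g\in L^p$, we may assume $p>1$, since $g$ is bounded. Then $Gg\in L^p$, so $\int\gamma_xg=\int\beta_xGg\to0$ and Lemma \ref{lem-lin}(b) applies.

If $g\le\phi(r)$, then
\[
0\le y_\phi(r)\le\int_0^r\phi(s)e^{-(n-1)a(r-s)}\,ds,
\]
so $y_\phi$ is integrable. The function $V=\int_r^\infty y_\phi$ vanishes at infinity, and Laplacian comparison gives $-\Delta V=\dv(y_\phi\nabla r)\ge\phi(r)$. By \eqref{minimal}, $Gg\le V$.

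If moreover $y_\phi<1$, then $\int_Eg\le\int_{\partial^*E}y_\phi<P(E)$ for every $E$ as in (A). If $f(\cdot,t)\to0$ as $t\to+\infty$, then (A) follows by dominated convergence.

(b) By Theorem \ref{thm-general} it suffices to consider $\varphi=0$. The solution, if it exists, is radial by uniqueness. For radial functions of class $C^2$ the equation is equivalent to $-u'/\sqrt{1+u'^2}=y_\phi$, and this gives the criterion. The statement for $\phi\ge0$ follows from (a) and from $\int_0^\infty y_\phi\ge c\int_1^\infty\phi$, which is a consequence of Tonelli's theorem.
\end{proof}

In the rest of the paper $M=\Hn$. We first show that Theorem \ref{thm-cubic} is optimal.

\begin{exa}\label{ex-cubic}
Let $y$ be a smooth function on $[0,\infty)$ which vanishes near $0$, satisfies $|y|\le1/2$, and equals $r^{-1/3}(\cos r+\cos2r)$ for large $r$. Since $(\cos r+\cos2r)^3$ has mean value $3/4$, the integral $\int_0^\infty y$ converges, while $\int_0^Ry^3\to+\infty$. Also $|y|^p$ is integrable for every $p>3$.

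The function $f=\dv(y\nabla r)=\phi(r)$ satisfies (H) and (A), and $y_\phi=y$. The function $w=\int_r^\infty y$ solves $-\Delta w=f$ and vanishes at infinity. By the preceding proof, $G(|\nabla w|^p)$ vanishes at infinity for every $p>3$. However,
\[
\frac y{\sqrt{1-y^2}}=y+\frac{y^3}2+O(r^{-5/3}),
\]
so by Corollary \ref{cor}(b) problem \eqref{P} has no solution for any $\varphi$.

Now replace $y$ by $\tilde y=y/\sqrt{1+y^2}$ in the definition of $f$. Since $\tilde y/\sqrt{1-\tilde y^2}=y$, problem \eqref{P} becomes solvable for every $\varphi$. But $\int_0^R\tilde y\to-\infty$, so averaging over rotations shows that $-\Delta w=f$ has no bounded solution.
\end{exa}

The next example shows that the boundedness of $f(\cdot,t)$ is needed in Theorem \ref{thm-green}, even for $f\ge0$.

\begin{exa}
Let $\phi\ge0$ be smooth and supported in $(0,\rho)$, normalized by $\max y_\phi=1$. Since the smooth function $y_\phi$ attains the value $1$ at an interior maximum, $\int_0^\infty y_\phi(1-y_\phi^2)^{-1/2}=\infty$. After multiplying $\phi$ by a suitable number in $(0,1)$, we have $y_\phi<1$ and this integral equals $1$. On the other hand,
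\[
\int_0^\infty y_\phi\le\int_0^\infty\min\Bigl\{1,\frac{\sinh\rho}{\sinh s}\Bigr\}\,ds\to0\quad\text{as }\rho\to0.
\]
Centering such functions at points $x_j$ with $r(x_j)\to\infty$, we obtain smooth functions $g_j\ge0$ supported in $B_1(x_j)$ and functions $v_j$ such that
\[
Q(v_j)=g_j,\qquad0\le v_j\le v_j(x_j)=1,\qquad Gg_j\le2^{-j},
\]
with $v_j$ and $Gg_j$ vanishing at infinity.

Let $f(x,t)=\eta(t)\sum_jg_j(x)$, where $\eta$ is smooth and nonincreasing, $\eta=1$ for $t\le1$ and $\eta=0$ for $t\ge2$. Then $f$ is smooth, $f_t\le0$, and (A) and (B) hold. Each $v_j$ is a subsolution, so a solution of \eqref{P} with $\varphi=0$ would satisfy $u(x_j)\ge1$ for all $j$. This is impossible.
\end{exa}

Finally we turn to the monotonicity. The following result applies to every nonzero $f\in C_c^\infty(\Hn\times\R)$, however small, although such a function satisfies (A) and (B).

\begin{prop}
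Let $f\not\equiv0$ be continuous on $\Hn\times\R$ and vanish for $|t|\ge N$. Then there is $\varphi\in C^0(\partial_\infty\Hn)$ for which \eqref{P} has no solution.
\end{prop}

\begin{proof}
Let $H$ be a half-space bounded by a totally geodesic hypersurface, and let $d_H$ be the distance to $\partial H$ in $H$. For $s>0$ the function
\[
w_s=\int_{d_H}^\infty\Bigl(\Bigl(\frac{\cosh\tau}{\cosh s}\Bigr)^{2n-2}-1\Bigr)^{-1/2}d\tau
\]
solves $Q(w_s)=0$ in $\{d_H>s\}$, because $\Delta d_H=(n-1)\tanh d_H$. On $\{d_H=s\}$ it has inward derivative $-\infty$ and a finite value $L_s$. Since $\cosh(s+\tau)/\cosh s$ increases with $s$ for $\tau>0$, the number $L_s$ decreases with $s$.

\smallskip
\noindent\textsl{Claim: if $u$ solves \eqref{P} and $\varphi<-N-L_\delta$ on the closed set $\partial_\infty H$, then $u<-N$ on $\{d_H\ge\delta\}$.}

Otherwise $d_H$ attains a maximum $s\ge\delta$ on the compact set $\{u\ge-N\}\cap(H\cup\partial H)$, say at $x_0$. Then $Q(u)=0$ in $\{d_H>s\}$. We have $(u-w_s)(x_0)\ge-N-L_\delta$, and the upper limit of $u-w_s$ at infinity is strictly smaller. So $u-w_s$ is nonconstant and attains its maximum over $\{d_H\ge s\}$. The infinite derivative of $w_s$ excludes a maximum on $\{d_H=s\}$, and the strong maximum principle excludes an interior one. This proves the claim.

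\smallskip
By symmetry we may assume that $f(o,t_0)>0$ for some $t_0$, and then $|t_0|<N$. Let $\gamma$ be a unit speed geodesic with $\gamma(0)=o$. Let $\sigma$ be the signed distance to the totally geodesic hypersurface orthogonal to $\gamma$ at $o$, with $\sigma(\gamma(s))=s$. The hypersurfaces orthogonal to $\gamma$ at $\gamma(\pm\delta)$ bound half-spaces $H^\pm_\delta$ with disjoint asymptotic boundaries. Choose a continuous $\varphi_\delta$ with $\pm\varphi_\delta>N+L_\delta$ on $\partial_\infty H_\delta^\pm$, and suppose that \eqref{P} has a solution $u_\delta$ for each of these data. By the claim and its symmetric version, there are numbers $\delta'>0$, tending to $0$ with $\delta$, such that
\begin{equation}\label{trap}
\pm u_\delta>N\quad\text{in }B_1\cap\{\pm\sigma\ge\delta'\}.
\end{equation}

Let $\rho$ be the distance to $(o,t_0)$ in $\Hn\times\R$. For small $\kappa>0$ consider $F=\sigma-\kappa\rho^2$ on the ball $\mathcal B=\{\rho\le\kappa\}\subset B_1\times(-N,N)$. In $\mathcal B$ we have $\nabla F\ne0$ and $\dv(\nabla F/|\nabla F|)=O(\kappa)$, so we can fix $\kappa$ such that
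\begin{equation}\label{small}
-\dv\frac{\nabla F}{|\nabla F|}<f\quad\text{in }\mathcal B.
\end{equation}
By \eqref{trap}, for small $\delta$ the compact set $\mathcal B\cap\{t\ge u_\delta(x)\}$ contains the point $(\gamma(-\delta'),t_0)$, where $F=-\delta'-\kappa\delta'^2$. On its intersection with $\partial\mathcal B$ we have $F\le\delta'-\kappa^3$. Hence, for small $\delta$, the maximum $F_0$ of $F$ over this set is attained in the interior of $\mathcal B$, necessarily on the graph of $u_\delta$. At that point the region $\{F>F_0\}$ touches the boundary of the subgraph from inside. Comparing mean curvatures gives $-\dv(\nabla F/|\nabla F|)\ge Q(u_\delta)=f$ there, which contradicts \eqref{small}.
\end{proof}

\end{document}
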